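\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Statement}[Theorem]{Proposition}
\newtheorem*{MainTheorem}{Main Theorem}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hl}[1]{\hat l_2^{\,#1}}
\newcommand{\Sec}[1]{\section*{\bf #1}\refstepcounter{section}}

\begin{document}

\title[Uniform eigenvalue asymptotics]{A short proof of uniform eigenvalue
asymptotics for Sturm--Liouville operators with potentials in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operator $Ly=-y''+\sigma'y$ on $[0,\pi]$ with complex
$\sigma\in W_2^\theta$, $\theta\ge0$. By a theorem of Savchuk and Shkalikov, its
regularized Dirichlet and Dirichlet--Neumann spectra differ from the sine
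coefficients of $-\sigma/2$ by a sequence of smoothness
$\tau=\min\{2\theta,\theta+1\}$, uniformly on balls. We give a short proof. The
characteristic equation is entire in $\sigma$ and gains smoothness, so one rough
bound from Rouch\'e's theorem improves itself to the full result. The proof
includes $\theta=0$ and bounds the remainder by $C\|\sigma\|_\theta^2$. We also
show that for half-integer $\theta$ the sequence spaces in the theorem must be
understood as sine transforms of Sobolev spaces.
\end{abstract}
\maketitle

\Sec{\S1. Introduction. Statement of the main theorem.}

This paper gives a short, self-contained proof of the theorem of Savchuk and
Shkalikov \cite{SS06} on the eigenvalues of the operator
$$
Ly=-y''+q(x)y,\qquad x\in[0,\pi],\qquad q\in W_2^{\theta-1},\quad\theta\ge0 .
$$
The theorem describes two spectra of $L$ with a remainder estimate that is
\emph{uniform} on balls of complex potentials. It is the basis of the uniform
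stability results for the inverse problem in \cite{SS10}.

We first fix the operators. Write $q=\sigma'$ with
$\sigma\in W_2^\theta=W_2^\theta[0,\pi]$, and denote the norm of this space by
$\|\cdot\|_\theta$. As in \cite{SS99}, put
$$
y^{[1]}=y'-\sigma y,\qquad Ly=-(y^{[1]})'-\sigma y^{[1]}-\sigma^2y
$$
for $y,y^{[1]}\in W_1^1$ with $Ly\in L_2$. The conditions $y(0)=y(\pi)=0$ define
the operator $L_D$, and the conditions $y(0)=y^{[1]}(\pi)=0$ define $L_{DN}$.
Their eigenvalues $\{\lambda_j\}_1^\infty$ and $\{\mu_j\}_1^\infty$ are listed
with algebraic multiplicity in order of nondecreasing modulus. Taking square
roots with argument in $(-\pi/2,\pi/2]$, set
$$
s_{2j-1}=\sqrt{\mu_j}-(j-1/2),\qquad s_{2j}=\sqrt{\lambda_j}-j,\qquad
F(\sigma)=\{s_k\}_1^\infty .
$$

Next we describe the sequence spaces. Let
$$
(Tu)_k=\frac2\pi\int_0^\pi u(t)\sin kt\,dt,\qquad
h^\theta=T(W_2^\theta),\qquad \|Tu\|_{h^\theta}=\|u\|_\theta .
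$$
Let $l_2^\theta$ be the space with the norm $(\sum k^{2\theta}|x_k|^2)^{1/2}$.
The explicit model of $h^\theta$ used in \cite{SS05,SS06} is the Hilbert direct
sum
$$
\hl{\theta}=l_2^\theta\oplus
\operatorname{span}\bigl\{\{k^{-2i-1}\},\ \{(-1)^kk^{-2i-1}\}:\ 0\le i<m\bigr\},
$$
where the integer $m\ge0$ is determined by $2m-3/2\le\theta<2m+1/2$.

\begin{Statement}\label{st:iso}
If $\theta\notin\{1/2,\,5/2,\,9/2,\dots\}$, then $h^\theta=\hl{\theta}$ with
equivalent norms.
\end{Statement}
\begin{proof}
For these $\theta$, the classical description of the fractional powers of the
Dirichlet Laplacian (\cite{Gr}, \cite[\S4.3.3]{Tr}) says that $T$ is an
isomorphism of the subspace
$\{u\in W_2^\theta: u^{(2i)}(0)=u^{(2i)}(\pi)=0,\ 0\le i<m\}$ onto $l_2^\theta$.
For smooth $u$, integration by parts gives the expansion
\begin{equation}\label{parts}
(Tu)_k\sim\frac2\pi\sum_{i\ge0}(-1)^i\,
\frac{u^{(2i)}(0)-(-1)^ku^{(2i)}(\pi)}{k^{2i+1}},
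\end{equation}
which is exact for polynomials. So the polynomials of degree less than $2m$
complement that subspace, and $T$ maps them onto the span above.
\end{proof}

\begin{MainTheorem}
Let $\theta\ge0$ and $\tau=\tau(\theta)=\min\{2\theta,\theta+1\}$. Then $F$ maps
the complex space $W_2^\theta$ into $h^\theta$, and
$F(\sigma)=-\frac12T\sigma+\Phi(\sigma)$, where $\Phi(\sigma)\in h^\tau$ and
\begin{equation}\label{main}
\|\Phi(\sigma)\|_{h^\tau}\le C(R,\theta)\,\|\sigma\|_\theta^2
\qquad\text{whenever}\quad\|\sigma\|_\theta\le R .
\end{equation}
If $\theta\notin\{1/2,\,3/2,\,5/2,\dots\}$, the same holds with $\hl{\theta}$ and
$\hl{\tau}$ in place of $h^\theta$ and $h^\tau$.
\end{MainTheorem}

In \cite{SS06} the theorem is stated with the weaker bound $C\|\sigma\|_\theta$,
the case $\theta=0$ is not treated, and $h^\theta$ is identified with
$\hl{\theta}$ for every $\theta$. That identification fails at the exponents
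excluded in Proposition~\ref{st:iso}. In \S7 we show that the statement with the
explicit spaces $\hl{\theta}$, $\hl{\tau}$ is false for every half-integer
$\theta$. Thus the Main Theorem gives the result for all $\theta\ge0$ in the
scale $h^\theta$, and in the explicit scale whenever it is true there.

For integer $\theta\ge1$ the asymptotics for an individual potential go back to
Marchenko \cite{Ma}. The proof in \cite{SS06} uses a Pr\"ufer angle and Kadec's
theorem for small $\theta$, and recursive expansions for integer $\theta$. It
then proves that the high eigenvalues are analytic in $\sigma$ and interpolates
$\Phi$. This last step was corrected in \cite{SS13}; see also \cite{KT,KSST}.

The closest work to ours is that of Hryniv and Mykytyuk. In \cite{HM1} they
obtain the asymptotics for an individual $\sigma$ and $0\le\theta\le1$. They
write the characteristic function as a Fourier integral and prove smoothness of
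its kernel by factorizing $L$ and estimating a multilinear series term by term.
In \cite{HM2} they expand the equation for the zeros in an algebra of Fourier
coefficients. They solve it by contraction, after removing trigonometric
polynomials that depend on the kernel. We take from these papers the reduction to
a kernel and the expansion \eqref{eq:s}. The integral equation \eqref{goursat} is
the classical one for a transformation operator \cite{Ma}, and
Lemma~\ref{lem:int} is a version of the interpolation theorems of
\cite{KT,SS13,KSST}.

The proof is shortened in three places. The kernel is estimated in all integer
norms by one commutation identity (\S3). Interpolation is applied only to maps
that are entire (\S4), so no regularity of the eigenvalues in $\sigma$ is needed.
Finally, the equation for the eigenvalues is never solved. A rough bound, valid
for all indices at once (\S5), is substituted into it finitely many times (\S6).
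A similar stepwise gain of smoothness is used in \cite{SS10} for the inverse
problem, there as a consequence of the theorem.

The estimate \eqref{main} shows at once that $F$ has derivative $-\frac12T$ at
zero. For $\theta>0$ it also shows that $\Phi$ takes bounded sets of $W_2^\theta$
to precompact sets of $h^\theta$.

Below, $C$ denotes constants that depend only on $R$ and the smoothness
exponents. We use the following standard facts \cite[Ch.~1]{LM}. The spaces
$W_2^\theta$ form a complex interpolation scale with dense compact embeddings,
and smooth functions are multipliers in them. For $0\le\alpha<1/2$, the norm
$\|u\|_\alpha$ is equivalent to the weighted $l_2$-norm, with weight
$(1+k)^\alpha$, of the sine coefficients of $u$, and also of its cosine
coefficients.

\Sec{\S2. The kernel of the characteristic function. The case $\theta=0$.}

Let $y(x,\rho)$ be the solution of $Ly=\rho^2y$ with $y(\pi)=1$ and
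$y^{[1]}(\pi)=i\rho$. Put
$$
z=2\rho,\qquad w(x,z)=e^{i\rho(\pi-x)}y(x,\rho),\qquad
\hat g(z)=\int_0^\pi g(t)e^{izt}\,dt .
$$
In \S\S2--4 we prove the following.

\begin{Theorem}\label{thm:ker}
For each $\sigma\in L_2$ there is a unique $f\in L_2$ such that
$w(0,z)=1+\hat f(z)$. If $\theta\ge0$ and $\|\sigma\|_\theta\le R$, then
\begin{equation}\label{ker}
\|f+\sigma\|_{\tau(\theta)}\le C\|\sigma\|_\theta^2 .
\end{equation}
\end{Theorem}

Until the end of \S3 we assume that $\sigma$ is a polynomial. Then $w''+izw'=qw$,
$w(\pi)=1$ and $w'(\pi)=\sigma(\pi)$. Equivalently,
\begin{equation}\label{volt}
w(x)=1-\sigma(\pi)\int_0^{\pi-x}e^{izt}dt
+\int_x^\pi q(\xi)w(\xi)\int_0^{\xi-x}e^{izt}dt\,d\xi .
\end{equation}
On the triangle $0\le t\le u\le\pi$ consider the equation
\begin{equation}\label{goursat}
H=\phi(u)+\psi(t)+KH,\qquad
KG(u,t)=\int_0^t\!\!\int_u^\pi q(v-r)G(v,r)\,dv\,dr ,
\end{equation}
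with smooth $\phi$ and $\psi$. Since
\begin{equation}\label{Kn}
|K^nG(u,t)|\le\frac{(t\|q\|_{L_1})^n}{n!}\max|G| ,
\end{equation}
it has a unique continuous solution. This solution is smooth, because $K$ maps
$C^j$ into $C^{j+1}$.

Take $\phi=-\sigma$ and $\psi=0$. Then
$w(x,z)=1+\int_0^{\pi-x}H(x+t,t)e^{izt}dt$. Indeed, substitute this function into
the right side of \eqref{volt}. The coefficient of $e^{izt}$ becomes
$$
-\sigma(\pi)+\int_{x+t}^\pi q(\xi)\,d\xi+KH(x+t,t)=H(x+t,t).
$$
So the required function is $f(t)=H(t,t)$, and
\begin{equation}\label{diag}
f(t)+\sigma(t)=KH(t,t).
\end{equation}

\begin{Lemma}\label{lem:0}
If $\|\sigma\|_0\le R$, then $\|f+\sigma\|_0\le C\|\sigma\|_0^2$.
\end{Lemma}
\begin{proof}
Let $z$ lie on the line $\Gamma=\{\Im z=1\}$. Write $w=a-b$, where
$$
a=e^{i\rho(\pi-x)}\,\frac{y^{[1]}+i\rho y}{iz},\qquad
b=e^{i\rho(\pi-x)}\,\frac{y^{[1]}-i\rho y}{iz}.
$$
The equation $Ly=\rho^2y$ gives $a'=-\sigma b-\sigma^2w/(iz)$ and
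$b'=-izb-\sigma a-\sigma^2w/(iz)$, with $a(\pi)=1$ and $b(\pi)=0$. Hence
$$
a(x)=1+\int_x^\pi\Bigl(\sigma b+\frac{\sigma^2w}{iz}\Bigr)dt,\qquad
b(x)=\int_x^\pi e^{iz(t-x)}\Bigl(\sigma a+\frac{\sigma^2w}{iz}\Bigr)dt .
$$
Put
$$
b_0(x,z)=\int_x^\pi e^{iz(t-x)}\sigma(t)\,dt,\qquad
\omega=|a-1|+|b-b_0|,\qquad \kappa=|\sigma|+2|\sigma|^2 .
$$
We have $|e^{iz(t-x)}|\le1$, $|z|\ge1$ and $|w|\le1+\omega+|b_0|$. Therefore
$$
\omega(x,z)\le\frac{2\|\sigma\|_0^2}{|z|}+\int_x^\pi\kappa\,(\omega+|b_0|)\,dt .
$$
Since $\|\kappa\|_{L_1}\le C\|\sigma\|_0$, Gronwall's inequality yields
$$
|\hat f(z)+\hat\sigma(z)|\le\omega(0,z)\le
C\Bigl(\frac{\|\sigma\|_0^2}{|z|}+\int_0^\pi\kappa(t)|b_0(t,z)|\,dt\Bigr).
$$
Take the norm in $L_2(\Gamma)$. By Plancherel's theorem, the norm of the left
side is equivalent to $\|f+\sigma\|_0$, and
$\|b_0(t,\cdot)\|_{L_2(\Gamma)}\le\sqrt{2\pi}\,\|\sigma\|_0$. Minkowski's
inequality completes the proof.
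\end{proof}

\Sec{\S3. The case of integer $\theta=m\ge1$.}

For the solution $H$ of \eqref{goursat}, put $P[\phi,\psi](t)=KH(t,t)$. By
\eqref{diag}, $f+\sigma=P[-\sigma,0]$. So the estimate \eqref{ker} for $\theta=m$
is the case $j=m$ of the next lemma.

\begin{Lemma}\label{lem:m}
If $\|q\|_{m-1}\le R$ and $j=0,1,\dots,m$, then
$$
\|P[\phi,\psi]\|_{j+1}\le C\|q\|_{m-1}\bigl(\|\phi\|_j+\|\psi\|_j\bigr).
$$
\end{Lemma}
\begin{proof}
Since $P(0)=0$, it suffices to estimate $\|P'\|_j$. We use induction on $j$.

Let $j=0$ and $A=\|\phi\|_0+\|\psi\|_0$. Clearly
$|K(\phi(u)+\psi(t))|\le C\|q\|_0A$. Summing the Neumann series with the help of
\eqref{Kn}, we get $|H(u,t)|\le|\phi(u)|+|\psi(t)|+CA$. Now
$$
P'(t)=\int_t^\pi q(v-t)H(v,t)\,dv-\int_0^tq(t-r)H(t,r)\,dr .
$$
By the Cauchy--Schwarz inequality,
$|P'(t)|\le C\|q\|_0(A+|\phi(t)|+|\psi(t)|)$. This proves the case $j=0$.

Let $1\le j\le m$. The operator $\partial=\partial_u+\partial_t$ annihilates
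$q(u-t)$. So the integrand in $K\partial H$ equals
$(\partial_v+\partial_r)[q(v-r)H(v,r)]$, and integrating it gives
\begin{equation}\label{comm}
\partial KH=K\partial H+\phi_1(u)+\psi_1(t),
\end{equation}
where
$$
\phi_1(u)=\int_u^\pi q(v)H(v,0)\,dv,\qquad
\psi_1(t)=-\int_0^tq(\pi-r)H(\pi,r)\,dr .
$$
Here $H(v,0)=\phi(v)+\psi(0)$ and $H(\pi,r)=\phi(\pi)+\psi(r)$. Multiplication is
bounded from $W_2^{j-1}\times W_2^j$ to $W_2^{j-1}$, so
$$
\|\phi_1\|_j+\|\psi_1\|_j\le C\|q\|_{m-1}\bigl(\|\phi\|_j+\|\psi\|_j\bigr).
$$
By \eqref{comm}, $\partial H$ solves \eqref{goursat} with the data $\phi'+\phi_1$
and $\psi'+\psi_1$. On the diagonal $u=t$, the identity \eqref{comm} therefore
reads
$$
P[\phi,\psi]'=P[\phi'+\phi_1,\ \psi'+\psi_1]+\phi_1+\psi_1 .
$$
The induction hypothesis bounds the first term on the right in $W_2^j$. The lemma
follows.
\end{proof}

We now drop the assumption that $\sigma$ is a polynomial. The pair $(y,y^{[1]})$
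solves a linear system whose coefficients involve only
$\sigma,\sigma^2\in L_1$ and $\rho^2$. By successive approximations, for each $z$
the value $w(0,z)$ is an \emph{entire} function of $\sigma\in L_2$. By this we
mean that it is continuous, and holomorphic on every finite-dimensional subspace.

Given $\sigma\in W_2^m$ with an integer $m\ge0$, take polynomials
$\sigma_n\to\sigma$ in $W_2^m$. By Lemmas \ref{lem:0} and \ref{lem:m}, a
subsequence of $f_n+\sigma_n$ converges weakly in $W_2^{\tau(m)}$. Write its limit
as $f+\sigma$. Then $w(0,z)=1+\hat f(z)$, which determines $f$ uniquely, and
\eqref{ker} holds for $\theta=m$.

\Sec{\S4. The case of arbitrary $\theta$.}

The following lemma is known (see \cite{KT,SS13,KSST}). We include the proof,
which follows \cite{KT}.

\begin{Lemma}\label{lem:int}
Let $E_1\subset E_0$ and $Y_1\subset Y_0$ be dense compact embeddings of complex
Hilbert spaces, with interpolation spaces $E_\beta$ and $Y_\beta$. Let
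$G:E_0\to Y_0$ be a map such that $\ell\circ G$ is entire for all $\ell$ in a
family of bounded linear functionals separating the points of $Y_0$. Suppose
that, for every $R$, the estimate
$$
\|G(x)\|_{Y_\beta}\le C(R)\|x\|_{E_\beta}^2,\qquad\|x\|_{E_\beta}\le R,
$$
holds for $\beta=0$ and $\beta=1$. Then it holds for all $\beta\in[0,1]$.
\end{Lemma}
\begin{proof}
The family has dense span in $Y_0^*$, and $G$ is bounded on balls. Hence
$\ell\circ G$ is entire for every $\ell\in Y_0^*$. By the spectral theorem there
are orthonormal bases of $E_0$ and $Y_0$ in which
$$
\|x\|_{E_\beta}^2=\sum a_j^{2\beta}|x_j|^2,\qquad
\|g\|_{Y_\beta}^2=\sum b_j^{2\beta}|g_j|^2,\qquad a_j,b_j>0 .
$$
Let $\|x\|_{E_\beta}\le R$, and suppose first that $x$ has finitely many nonzero
coordinates. Put $x(\zeta)=\{a_j^{\beta-\zeta}x_j\}$, so that
$\|x(\zeta)\|_{E_{\Re\zeta}}=\|x\|_{E_\beta}$. The $\mathbb C^n$-valued function
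$\{b_j^\zeta G_j(x(\zeta))\}_{j\le n}$ is holomorphic and bounded in the strip
$0\le\Re\zeta\le1$. On the boundary of the strip its norm is at most
$C(R)\|x\|_{E_\beta}^2$. By the three lines theorem the same bound holds at
$\zeta=\beta$. It extends to arbitrary $x$ by truncation and the continuity of
the $G_j$. It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:ker}]
The function $\tau(\theta)$ is affine on each interval $[m,m+1]$, $m=0,1,\dots$,
and \eqref{ker} is proved at the endpoints. Apply Lemma~\ref{lem:int} to
$G(\sigma)=f+\sigma$ and the functionals $g\mapsto\hat g(z)$.
\end{proof}

The same lemma gives the product estimate that we need. Let $X^\alpha$ be the
space of two-sided sequences
$$
x_k=\int_0^\pi\bigl(g_1(t)\cos kt+g_2(t)\sin kt\bigr)dt,\qquad k\in\Z,\qquad
g_1,g_2\in W_2^\alpha,
$$
with the norm of $(g_1,g_2)$ in $W_2^\alpha\oplus W_2^\alpha$. We identify its odd
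elements with $h^\alpha$. Let $l_2^\alpha(\Z)$ be the space with weight
$(1+|k|)^\alpha$. Then $X^\alpha=l_2^\alpha(\Z)$ for $\alpha<1/2$. Sequences are
multiplied termwise.

\begin{Lemma}\label{lem:prod}
For every $\alpha\ge0$ we have
$\|xx'\|_{X^{\tau(\alpha)}}\le C\|x\|_{X^\alpha}\|x'\|_{X^\alpha}$.
\end{Lemma}
\begin{proof}
By polarization we may take $x'=x$. By Lemma~\ref{lem:int}, applied to
$G(x)=x^2$ and the coordinate functionals, we may take $\alpha=m$ to be an
integer. The case $m=0$ is obvious.

Let $m\ge1$ and $\|x\|_{X^m}\le1$. Integrating by parts $m$ times, we get
$x=p+r$. Here $r$ is bounded in $l_2^m(\Z)$, and $p$ is a combination, with
bounded coefficients, of the sequences $k^{-j}$ and $(-1)^kk^{-j}$,
$1\le j\le m$ (set equal to zero at $k=0$). For every $j\ge1$ these sequences are
Fourier coefficients of periodic functions that are polynomials on $(-\pi,0)$ and
on $(0,\pi)$. So they lie in $X^{m+1}$, and $p^2$ is bounded in $X^{m+1}$. Also
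$|x_k+p_k|\le C/(1+|k|)$. Hence $x^2-p^2=(x+p)r$ is bounded in $l_2^{m+1}(\Z)$,
which embeds continuously in $X^{m+1}$.
\end{proof}

\Sec{\S5. Localization of the eigenvalues.}

\begin{Theorem}\label{thm:loc}
If $0\le\alpha<1/2$ and $\|\sigma\|_\alpha\le R$, then
$\|F(\sigma)\|_{l_2^\alpha}\le C\|\sigma\|_\alpha$.
\end{Theorem}
\begin{proof}
Write $y=y_1+i\rho y_2$, where $y_1$ and $y_2$ are the solutions for which
$(y,y^{[1]})$ equals $(1,0)$ and $(0,1)$ at $x=\pi$. As functions of $\rho^2$, the
values $y_1(0)$ and $y_2(0)$ are the characteristic functions of $L_{DN}$ and
$L_D$. By Theorem~\ref{thm:ker},
\begin{gather*}
\Delta_k(z):=\frac{i^{-k}y(0,-\rho)-i^ky(0,\rho)}{2i}
=\sin\frac{\pi(z-k)}2-Q_k(z),\\
Q_k(z)=\int_0^\pi f(t)\sin\Bigl(zt-\frac{\pi(z-k)}2\Bigr)dt .
\end{gather*}
Up to sign, $\Delta_k$ equals $y_1(0)$ for odd $k$ and $\rho y_2(0)$ for even $k$.
Put $z_k=k+2s_k$. Then the zeros of $\Delta_k$, with multiplicity, are
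$\pm z_1,\pm z_3,\dots$ for odd $k$ and $0,\pm z_2,\pm z_4,\dots$ for even $k$.
Moreover, $\Re z_k\ge0$ and $|z_k|\le|z_{k+2}|$.

Let $d_k(z)$ be the distance from $z$ to $k+2\Z$. With an absolute constant
$\eps>0$,
\begin{equation}\label{sin}
\Bigl|\sin\frac{\pi(z-k)}2\Bigr|\ge\eps\min\{1,d_k(z)\}\,e^{\pi|\Im z|/2}.
\end{equation}
By the Cauchy--Schwarz inequality,
$|Q_k(z)|\le\|f\|_0|\Im z|^{-1/2}e^{\pi|\Im z|/2}$. So there is
$\nu=\nu(R)\ge1$ such that
\begin{equation}\label{dom}
|Q_k(z)|<\Bigl|\sin\frac{\pi(z-k)}2\Bigr|
\end{equation}
for $|\Im z|\ge\nu$. In particular, $|\Im z_k|<\nu$ for all $k$. We shall use the
elementary inequality
\begin{equation}\label{geom}
|z-k|\le\bigl||z|-k\bigr|+2\nu\qquad\text{for}\quad\Re z\ge0,\ |\Im z|\le\nu .
\end{equation}

Near $z=k$ we have the Taylor expansion
\begin{equation}\label{taylor}
Q_k(k+2\zeta)=\sum_{n\ge0}\frac{c^{(n)}_k\zeta^n}{n!},\qquad
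c^{(n)}_k=\int_0^\pi(2t-\pi)^nf(t)\sin\Bigl(kt+\frac{\pi n}2\Bigr)dt .
\end{equation}
Multiplication by $2t-\pi$ is bounded in every Sobolev space. Hence, for every
$\beta\ge0$,
\begin{equation}\label{cn}
\|c^{(n)}\|_{X^\beta}\le C^{n+1}\|f\|_\beta .
\end{equation}
Put $M_k=\sum_{n\ge0}|c_k^{(n)}|(\nu+1)^n/n!$. By \eqref{taylor}, \eqref{cn} and
\eqref{ker},
$$
|Q_k(z)|\le M_k\quad\text{for}\quad|z-k|\le2\nu+2,\qquad
\|\{M_k\}\|_{l_2^\alpha}\le C\|\sigma\|_\alpha .
$$
It therefore suffices to prove that $|z_k-k|\le CM_k$ for \emph{all} $k\ge1$.
Call $k$ good if $M_k<\eps$, and bad otherwise. The number $N$ of bad indices is
at most $\eps^{-2}\sum M_k^2\le C$.

Let $k$ be good. On the circles $|z|=k\pm1$ we have $d_k(z)\ge1$, and \eqref{dom}
holds there. For $|\Im z|\ge\nu$ this is already known. For $|\Im z|\le\nu$ and
$\Re z\ge0$ it follows from \eqref{sin} and \eqref{geom}. For $\Re z<0$ it follows
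because both sides are even in $z$. By Rouch\'e's theorem, $\Delta_k$ has exactly
$k+1$ zeros in $|z|<k+1$ and exactly $k-1$ zeros in $|z|<k-1$. (For $k=1$ the
smaller disc is empty.) Hence
\begin{equation}\label{ring}
\bigl||z_k|-k\bigr|\le1 .
\end{equation}
By \eqref{geom}, $|Q_k(z_k)|\le M_k$. Since $\Delta_k(z_k)=0$, the inequality
\eqref{sin} gives $d_k(z_k)\le M_k/\eps<1$. The point of $k+2\Z$ nearest to $z_k$
is nonnegative, and by \eqref{ring} it differs from $k$ by less than $2$. So it
equals $k$, and $|z_k-k|\le M_k/\eps$.

Let $k$ be bad. One of the indices $k,k+2,\dots,k+2N$ is good. If $k>2N$, so is
one of $k,k-2,\dots,k-2N$. By \eqref{ring} and the monotonicity of the moduli,
$\bigl||z_k|-k\bigr|\le2N+1$. Since $M_k\ge\eps$, we obtain
$|z_k-k|\le2N+1+2\nu\le CM_k$.
\end{proof}

\Sec{\S6. Completion of the proof of the main theorem.}

Let $\|\sigma\|_\theta\le R$. By \eqref{ker}, $\|f\|_\theta\le C\|\sigma\|_\theta$.
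Extend $s=\{s_k\}$ to an odd sequence on $\Z$. By \eqref{taylor}, the equalities
$\Delta_k(z_k)=0$ say that $\sin\pi s=\sum_{n\ge0}c^{(n)}s^n/n!$ for $k\ge1$. Both
sides are odd in $k$, so this holds on all of $\Z$. As $c^{(0)}=\frac\pi2Tf$, we
get
\begin{equation}\label{eq:s}
\pi\Bigl(s-\frac12Tf\Bigr)=
\sum_{n\ge1}\frac{(-1)^{n+1}(\pi s)^{2n+1}}{(2n+1)!}
+\sum_{n\ge1}\frac{c^{(n)}s^n}{n!}.
\end{equation}

Suppose that, for some $\alpha\in[0,\theta]$,
\begin{equation}\label{hyp}
\|s\|_{X^\alpha}\le C\|\sigma\|_\theta .
\end{equation}
Since $\tau(\alpha)\ge\alpha$, Lemma~\ref{lem:prod} bounds a product of $n\ge2$
elements of $X^\alpha$, in the norm of $X^{\tau(\alpha)}$, by $C^n$ times the
product of their norms. Every term on the right of \eqref{eq:s} is such a product.
By \eqref{cn}, both series converge in $X^{\tau(\alpha)}$, and
\begin{equation}\label{gain}
\Bigl\|s-\frac12Tf\Bigr\|_{X^{\tau(\alpha)}}\le
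C\|s\|_{X^\alpha}\bigl(\|s\|_{X^\alpha}+\|f\|_\alpha\bigr)e^{C\|s\|_{X^\alpha}}
\le C\|\sigma\|_\theta^2 .
\end{equation}
Hence \eqref{hyp} holds with $\min\{\tau(\alpha),\theta\}$ in place of $\alpha$.

Theorem~\ref{thm:loc} gives \eqref{hyp} for $\alpha=\min\{1/4,\theta\}$. After
finitely many steps, their number depending only on $\theta$, we reach
$\alpha=\theta$. Thus $F(\sigma)\in h^\theta$, and \eqref{gain} holds for
$\alpha=\theta$. Since
\begin{equation}\label{sum}
\Phi(\sigma)=\Bigl(s-\frac12Tf\Bigr)+\frac12T(f+\sigma),
\end{equation}
the estimate \eqref{main} follows from \eqref{gain} and \eqref{ker}.

The last assertion of the theorem follows from Proposition~\ref{st:iso}, except
when $\theta=1/4$ and $\tau=1/2$. In that case we bound both terms of \eqref{sum}
by $C\|\sigma\|_{1/4}^2$ in $l_2^{1/2}$, which is a subspace of $\hl{1/2}$.

For the first term, repeat \eqref{gain}, using the obvious fact that
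multiplication is bounded from $l_2^{1/4}\times l_2^{1/4}$ to $l_2^{1/2}$. For the
second, note that $f+\sigma$ vanishes at $0$ and $\pi$ by \eqref{diag}. This
persists for $\sigma\in W_2^1$ under the weak limit of \S3. So, by \eqref{ker},
the map $\sigma\mapsto T(f+\sigma)$ satisfies the hypotheses of
Lemma~\ref{lem:int} with $(E_0,E_1)=(L_2,W_2^1)$ and $(Y_0,Y_1)=(l_2,l_2^2)$. Take
$\beta=1/4$. The Main Theorem is proved. \qed

\Sec{\S7. The case of half-integer $\theta$.}

This section is not used above. It shows that the restriction in the last
sentence of the Main Theorem is necessary.

\begin{Theorem}
Let $j\ge0$ be an integer.

{\rm(a)} If $\theta=2j+1/2$, then \eqref{main} holds in $\hl{\tau}$, but $F$ does
not map $W_2^\theta$ into $\hl{\theta}$.

{\rm(b)} If $\theta=2j+3/2$, then $F$ maps $W_2^\theta$ into $\hl{\theta}$, but
$\Phi$ does not map any ball of $W_2^\theta$ centred at zero into a bounded subset
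of $\hl{\tau}$.
\end{Theorem}
\begin{proof}
The positive assertions follow from the Main Theorem and
Proposition~\ref{st:iso}. For the negative ones, recall that smooth functions
bounded in $W_2^{1/2}$ can take arbitrarily large values at $\pi$
\cite[Ch.~1, \S11]{LM}. Integrate such functions $n$ times from $\pi$ and multiply
by a fixed cutoff. We obtain smooth functions $p$, bounded in $W_2^{n+1/2}$ and
vanishing near $0$, such that $p^{(i)}(\pi)=0$ for $i<n$ and $|p^{(n)}(\pi)|$ is
arbitrarily large.

(a) Suppose $F(W_2^\theta)\subset\hl{\theta}$. Since
$\hl{\tau}\subset\hl{\theta}$, the operator $T$ then maps $W_2^\theta$ into
$\hl{\theta}$. It is bounded by the closed graph theorem. But by \eqref{parts} the
coefficient of $(-1)^kk^{-2j-1}$ in $Tp$ is $\pm\frac2\pi p^{(2j)}(\pi)$. Taking
$n=2j$ gives a contradiction.

(b) Suppose $\Phi$ is bounded in $\hl{\tau}$ on a ball. Shrink the ball so that,
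by Theorem~\ref{thm:loc}, $|z_k-k|<1/2$ for all $k$. Then each $z_k$ is a simple
zero of $\Delta_k$ and is holomorphic in $\sigma$. The coordinate functionals
separate the points of $\hl{\tau}$, so $\Phi$ is holomorphic with values in this
space. Hence its derivative $D$ at a small real constant $\sigma\equiv c\ne0$ is a
bounded operator from $W_2^\theta$ to $\hl{\tau}$.

For $\sigma\equiv c$ the eigenfunctions are $y=\sin(z_kx/2)$. For even $k$ we have
$z_k=k$. For odd $k$ we have $\cot(\pi z_k/2)=2c/z_k$, whence
$$
z_k=k+O(k^{-1}),\qquad\sin\pi z_k=4c/k+O(k^{-3}),\qquad
\cos\pi z_k=-1+O(k^{-2}).
$$
Both operators are generated by the form $\int(y'^2-\sigma(y^2)')\,dx$. So the
derivative of a simple eigenvalue in the direction $p$ is
$-\int p\,(y^2)'dx\big/\int y^2dx$. With $I(z)=\int_0^\pi p(x)\sin zx\,dx$, this
gives
$$
(Dp)_k=\frac{I(k)}\pi-\frac{I(z_k)}{\pi-z_k^{-1}\sin\pi z_k}.
$$
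Take $p$ as above with $n=2j+1$. Integrating by parts, for real $z\to\infty$ we
get
$$
(-1)^jI(z)=p^{(2j+1)}(\pi)\frac{\sin\pi z}{z^{2j+2}}
+p^{(2j+2)}(\pi)\frac{\cos\pi z}{z^{2j+3}}+O(z^{-2j-4}).
$$
Therefore
$$
(Dp)_k=(-1)^{j+1}\,\frac{2c}\pi\,p^{(2j+1)}(\pi)\,
\frac{1-(-1)^k}{k^{2j+3}}+O(k^{-2j-4}).
$$
The error term belongs to $l_2^\tau$, since $\tau=2j+5/2$. The coefficient of
$k^{-2j-3}$ is a bounded functional on $\hl{\tau}$. Hence
$|p^{(2j+1)}(\pi)|\le\mathrm{const}\cdot\|p\|_\theta$, which contradicts the
choice of $p$.
\end{proof}

\end{document}
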